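\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mb}[1]{\overline{\mathcal{M}}_{#1}}
\newcommand{\Ha}{H_{\sigma_{1,1}}}
\newcommand{\Hb}{H_{\sigma_{2}}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\title[Stable base loci of Kontsevich moduli spaces]{A Short Proof of the
Stable Base Locus Decompositions of Kontsevich Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

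\begin{abstract}
We give a short proof of the stable base locus decomposition, due to Chen and
Coskun, of the Kontsevich spaces of conics and cubics in Grassmannians. The
divisors all come from one hyperplane section, and the test curves all come
from one pencil on a ruled surface. The three known lists of chambers turn out
to be cases of a single formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sorting the effective divisor classes on a projective variety by their stable
base loci cuts the effective cone into chambers. Chen and Coskun \cite{CC}
found these chambers for the Kontsevich spaces $\Mb{0,0}(G(k,n),d)$ of
genus-zero stable maps of degree two and three. There are $8$ chambers when
$d=2$ and $2\le k\le n-2$, there are $22$ when $d=3$ and $3\le k\le n-3$, and
there are $15$ when $d=3$, $k=2$ and $n\ge5$. Here we prove the three results
by one argument. Theorem \ref{main} is a formula for the stable base locus of
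an arbitrary divisor class. Theorems \ref{two}, \ref{three} and \ref{lines}
read off the chambers from it, walls included.
\smallskip

To bound a base locus from above, we cut a curve of degree $d$ with a Schubert
hyperplane. Away from its singular locus this hyperplane maps to
$\PP^{k-1}\times\PP^{n-k-1}$, so the curve yields $d$ points of the product.
Whenever these points impose independent conditions on the forms of some
bidegree, a determinant of values of forms defines a divisor that misses the
curve. The question becomes one about two or three points.

To bound a base locus from below, we choose a line subbundle in the pull-back
of the dual tautological bundle and another in the pull-back of the quotient
bundle. This choice realizes the curve as a section of a surface ruled by lines
of $G(k,n)$, and we move the section in a pencil. The intersection numbers of
the pencil depend only on the degrees of the two subbundles. For $d\le3$ the
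upper and lower bounds agree.
\smallskip

The proof in \cite{CC} treats the three cases in turn, with more than twenty
test curves and a separate computation of class and base locus for each
auxiliary divisor. It also draws on the divisor classes and cones found by
Coskun and Starr \cite{CS}, and on Chen's study of twisted cubics \cite{Chen}.
None of these results is used below, and the effective cone is obtained along
with the chambers. The facts about the moduli space that we quote are listed in
Theorem \ref{background}. We do not discuss the birational models attached to
the chambers. For these see \cite{CC} and, for conics in Grassmannians of
lines, the later papers of Chung and Moon \cite{CM} and of Casarotti, Corniani
and Massarenti \cite{CCM}. We know of no earlier proof in degree three other
than the original one.
\smallskip

Both of our constructions have predecessors. Hyperplane sections of stable maps
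are used to construct the moduli space in \cite{FP}, and to construct divisors
on it in \cite{Pan} and \cite{CHS}. The divisors called $F$ and $S$ in
\cite{CC} are also defined by linear sections. The failure of points to impose
independent conditions is a standard source of divisors on Hilbert schemes of
points; see \cite{ABCH}. Our pencil generalizes the pencils on planes and
quadrics, with or without a fixed curve attached at a base point, that appear
in \cite{CC} and \cite{CC2}. The kernel and span of a curve in a Grassmannian,
which index our loci, come from Buch \cite{Buch}.
\smallskip

Section \ref{prelim} fixes notation and defines the loci that occur.
Section \ref{formula} contains the two constructions and the proof of the
formula. Sections \ref{sec-two}, \ref{sec-three} and \ref{sec-lines} write the
formula out in the three cases and compare the results with \cite{CC}.

\section{Definitions and background}\label{prelim}

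This section introduces the divisor classes and the subvarieties in terms of
which the answer is stated.

\begin{notation}
We work over $\CC$, with $d\in\{2,3\}$ and $2\le k\le n-2$. Let $G=G(k,n)$ be
the Grassmannian of $k$-planes in an $n$-dimensional vector space $V$, with
tautological subbundle $S$ and quotient bundle $Q$. Thus
$\sigma_{1,1}=c_2(S^*)$ and $\sigma_2=c_2(Q)$. Projective spaces parameterize
lines. Let $M$ be the stack $\Mb{0,0}(G,d)$. Write $\pi$ and $\ev$ for the maps
from its universal curve to $M$ and to $G$, and put $L=\ev^*\OO_G(1)$.

Divisor classes have rational coefficients. The stable base locus $\BB(D)$ is
the common zero locus of the sections of the positive multiples of $D$. It can
be computed on the stack or on the coarse space, since a power of any line
bundle descends with the same sections. We say that $D$ is \emph{free at $f$}
if $f\notin\BB(D)$. The classes free at $f$ form a convex cone, and they have
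non-negative degree on every complete irreducible curve through $f$.
\end{notation}

We use the following classes on $M$.
\smallskip

\noindent $\bullet$ The incidence classes $\Ha=\pi_*\ev^*\sigma_{1,1}$ and
$\Hb=\pi_*\ev^*\sigma_2$.
\smallskip

\noindent $\bullet$ The boundary $\Delta$, which consists of the maps with
reducible domain.
\smallskip

\noindent $\bullet$ The class $\tau=c_1(R\pi_*L^{-1})=-c_1(R^1\pi_*L^{-1})$.

\begin{theorem}\label{background}
The following facts are known.
\begin{enumerate}
\item \textup{(\cite[Theorems 1--3]{FP})} For every Grassmannian $G'$ and every
$e\ge1$, the stack $\Mb{0,m}(G',e)$ is smooth and proper, and the maps with
reducible domain form a divisor in it.
\item \textup{(\cite[Theorem 1]{Oprea})} The classes $\Ha$, $\Hb$ and $\Delta$
span $\operatorname{Pic}(M)\otimes\QQ$.
\item \textup{(\cite[Lemma 2.3.1]{Pan}, pulled back by the Pl\"ucker
embedding)} The class $T=\pi_*\bigl(c_1(L)\,c_1(L\otimes\omega_\pi)\bigr)$ of
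tangency to a hyperplane equals $\frac{d-1}{d}(\Ha+\Hb+\Delta)$.
\end{enumerate}
\end{theorem}

Since $R\pi_*\OO=\OO$, Grothendieck--Riemann--Roch gives $T=2\tau$. Every
divisor class can therefore be written as
\begin{equation}\label{coordinates}
D=a\Ha+b\Hb+c\Delta=x\Ha+y\Hb+\frac{2dc}{d-1}\,\tau,
\end{equation}
where $x=a-c$ and $y=b-c$. The letters $a,b,c,x,y$ keep this meaning
throughout.

\begin{definition}
Let $f\colon C\to G$ be a non-constant map from a connected nodal curve of
genus zero, and let $W_t\subset V$ be the $k$-plane $f(t)$. The \emph{kernel}
of $f$ is $\bigcap_t W_t$, and its \emph{span} is $\sum_t W_t$. We say that $f$
has \emph{type} $(i,j)$ if these have dimensions $k-i-1$ and $k+j+1$. Types are
ordered componentwise.

For $0\le i,j<d$, let $Z_{ij}\subset M$ be the locus of maps of type at most
$(i,j)$. For $d=3$ and $(i,j)=(0,0)$, $(1,0)$ or $(0,1)$, let
$Y_{ij}\subset\Delta$ be the locus of maps obtained by attaching a line to a
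one-pointed stable map of degree two and of type at most $(i,j)$.
\end{definition}

These loci are closed, by semicontinuity and the properness of gluing. The
duality $W\mapsto W^\perp$ from $G(k,V)$ to $G(n-k,V^*)$ exchanges $S^*$ with
$Q$, $\Ha$ with $\Hb$, and $i$ with $j$. It preserves $\Delta$ and $\tau$.

\begin{lemma}\label{dense}
The maps with irreducible domain are dense in $Z_{ij}$. The maps whose degree
two part has irreducible domain are dense in $Y_{ij}$.
\end{lemma}

\begin{proof}
A map factors through the Grassmannian $G'$ of $k$-planes between its kernel
and its span. By Theorem \ref{background}(1) it can be smoothed inside $G'$,
and this does not increase its type. For $Y_{ij}$, do the same to the pointed
degree two part. As $G'$ is homogeneous, we may keep the image of the marked
point fixed, and hence keep the line attached.
\end{proof}

\begin{remark}\label{dictionary}
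In \cite{CC}, the closure of the locus of maps from $\PP^1$ into Schubert
varieties $\Sigma_{\lambda^*}$, of dimension $|\lambda|$, is called
$\mathcal Q[\lambda^*]$ for $d=2$ and $\mathcal C[\lambda^*]$ for $d=3$. The
closure of the locus of such conics with a line attached is called
$\mathcal Q(\lambda^*)\mathcal L$. If $\lambda$ has $i+1$ parts, all equal to
$j+1$, then $\Sigma_{\lambda^*}$ consists of the $k$-planes between a
$(k-i-1)$-plane and a $(k+j+1)$-plane. By Lemma \ref{dense} these loci are then
$Z_{ij}$ and $Y_{ij}$.

Three other shapes occur in \cite{CC}, and for them
\[
\mathcal C[(2,1)^*]=Z_{11},\qquad \mathcal C[(3,2)^*]=Z_{12},\qquad
\mathcal C[(2,2,1)^*]=Z_{21}.
\]
Indeed, the first two Schubert varieties are the divisors in $G(2,m)$, $m=4,5$,
of planes that meet a given $(m-2)$-plane non-trivially. Every cubic
$f\colon\PP^1\to G(2,m)$ lies in such a divisor, because $f^*S$ has a summand
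$\OO$ or $\OO(-1)$, whose fibers span at most two dimensions. The third case is
dual to the second.
\end{remark}

\section{A formula for the stable base locus}\label{formula}

We construct the divisors first and the curves second, and then compare the two
bounds that they give.
\smallskip

\noindent{\bf Hyperplane sections.} Fix an $(n-k)$-plane $\Gamma\subset V$. Let
$\Sigma\subset G$ be the Schubert hyperplane $\{W: W\cap\Gamma\neq0\}$, and let
$\Sigma^\circ$ be the smooth open subset where $W\cap\Gamma$ is a line. Then
$\Sigma\setminus\Sigma^\circ$ has codimension four in $G$. On $\Sigma^\circ$
there are two smooth morphisms, exchanged by duality:
\[
u(W)=W^\perp\cap\Gamma^\perp\in\PP(\Gamma^\perp),\qquad
v(W)=W\cap\Gamma\in\PP(\Gamma).
\]
The preimage under $v$ of a hyperplane is dense in a Schubert variety of class
$\sigma_2$. Dually, for $u$ the class is $\sigma_{1,1}$.

Call $f\colon C\to G$ \emph{transverse} if $f^{-1}(\Sigma)$ consists of
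$\deg f$ reduced points $t_1,t_2,\dots$, smooth on $C$ and mapping to
$\Sigma^\circ$. By Kleiman's transversality theorem \cite{Kleiman}, any given
$f$ is transverse for general $\Gamma$. We then put $u_r=u(f(t_r))$ and
$v_r=v(f(t_r))$.

\begin{lemma}\label{sections}
Let $f\in M$ be transverse. Then $\Ha$, $\Hb$ and $\tau$ are free at $f$. If
the points $(u_r,v_r)$ impose $d$ independent conditions on forms of bidegree
$(p,q)$, then $p\Ha+q\Hb-\tau$ is free at $f$.
\end{lemma}

\begin{proof}
Let $M^\circ\subset M$ be the open set of maps for which the preimage of
$\Sigma$ is finite and maps to $\Sigma^\circ$. We first check that its
complement has codimension at least two. A given map is excluded only for
$\Gamma$ in a proper closed subset of $G(n-k,V)$. If the domain is irreducible,
this subset has codimension at least two: containment of the image in $\Sigma$
puts $\Gamma$ on two distinct irreducible Schubert divisors, and the image
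meets $\Sigma\setminus\Sigma^\circ$ only in codimension at least three. So the
excluded pairs have codimension at least two in $M\times G(n-k,V)$, and by
homogeneity the same holds in $M$ for each $\Gamma$. As $M$ is smooth, we may
compute classes and construct sections on $M^\circ$.

Over $M^\circ$, the scheme $\mathcal Z=\ev^{-1}(\Sigma)$ is a relative Cartier
divisor, finite and flat of degree $d$. The sequence
$0\to L^{-1}\to\OO\to\OO_{\mathcal Z}\to0$ gives
$c_1(\pi_*\OO_{\mathcal Z})=-\tau$. Hence the discriminant of $\mathcal Z$ is a
section of class $2\tau$, and it is non-zero at $f$.

Let $N$ be the pull-back of $u^*\OO(p)\otimes v^*\OO(q)$ to $\mathcal Z$. The
norm of line bundles corresponds to push-forward of divisors, and $\ev$ is flat
by homogeneity. Therefore $\Nm N$ has class $p\Ha+q\Hb$. The norm of a linear
form that vanishes at no $u_r$ shows that $\Ha$ is free at $f$, and likewise
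for $\Hb$. Finally,
\[
\det\pi_*N\cong\Nm N\otimes\det\pi_*\OO_{\mathcal Z}
\]
has class $p\Ha+q\Hb-\tau$. The wedge product of $d$ forms of bidegree $(p,q)$
is a section of this bundle. Its value at $f$ is the determinant of the values
of the forms at the points $(u_r,v_r)$.
\end{proof}

\begin{lemma}\label{points}
Let $f$ be a transverse map of type $(i,j)$, of any positive degree.
\begin{enumerate}
\item The points $u_r$ span a $\PP^i$, and the points $v_r$ span a $\PP^j$. In
particular, $0\le i,j<\deg f$.
\item Suppose that $f$ is stable of degree three and that $\Gamma$ is general.
If $v_1=v_2\ne v_3$, then $f\in Y_{10}$, and if moreover $u_1=u_2$, then
$f\in Y_{00}$. Dually, if $u_1=u_2\neq u_3$, then $f\in Y_{01}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The determinant of $f^*Q^*\to\Gamma^*\otimes\OO_C$ vanishes simply at the
$t_r$ and nowhere else. Regarding $v_r$ as a line in $\Gamma$, we get an exact
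sequence
\[
0\to f^*Q^*\to\Gamma^*\otimes\OO_C\to\bigoplus_r v_r^*\otimes\OO_{t_r}\to0 .
\]
So $H^0(f^*Q^*)$ is the space of linear forms on $\Gamma$ that vanish on all
the $v_r$. It is also the annihilator in $V^*$ of the span of $f$, which has
dimension $n-k-j-1$. Hence the $v_r$ span a $\PP^j$. The other statement is
dual.

(2) The push-forward of $\PP(f^*S)$ to $\PP(V)$ is a $k$-dimensional cycle of
degree three, to which each component of $C$ contributes its degree. Its
support meets the general linear space $\PP(\Gamma)$, of codimension $k$, in
the set $\{v_1,v_3\}$. So the support has degree two, and the cycle is
$2\,\PP(E)+\PP(E_0)$ for distinct $(k+1)$-planes $E$ and $E_0$. Thus one
component $C_0$, of degree one, sweeps out $\PP(E_0)$, and the other
non-contracted components sweep out $\PP(E)$.

Let $C'$ be the closure of $C\setminus C_0$. By stability, each connected
component of $C'$ has positive degree, so $W_t\subset E$ for all $t\in C'$. The
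planes $W_t$ at two distinct points of $C_0$ span $E_0\ne E$. Hence $C'$ meets
$C_0$ only once, and is connected. It has degree two and span $E$, so
$f\in Y_{10}$. By (1) for $f|_{C'}$, the two points $t_r$ on $C'$ have the same
$v_r$, so they are $t_1$ and $t_2$. By (1) again, $f|_{C'}$ has type $(0,0)$ if
$u_1=u_2$.
\end{proof}

\begin{example}\label{exist}
Every configuration of points $(u_r,v_r)$ occurs, by a partial fraction
expansion of the kind familiar in linear systems theory. Write
$V=W\oplus\Gamma$, lift the points to vectors $u_r\in\Gamma^\perp=W^*$ and
$v_r\in\Gamma$, and choose distinct $t_r\in\CC$. The graph of
\[
\sum_r\frac{u_r\otimes v_r}{t-t_r}\colon W\to\Gamma
\]
defines a transverse map from $\PP^1$ with the given configuration. Its value
at $t=\infty$ is $W$. Splitting off the last summand and gluing the two
resulting maps at $\infty$, we realize the same configuration on a reducible
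domain.
\end{example}

\noindent{\bf Pencils on ruled surfaces.} The next lemma produces all of our
test curves.

\begin{lemma}\label{pencil}
Let $f\colon C\to G$ be a point of $M$. Let $C'\cong\PP^1$ be a component of
degree $e$ that is either all of $C$ or meets the rest of $C$ in one point.
Suppose that $f^*S^*|_{C'}$ and $f^*Q|_{C'}$ have line subbundles of degrees
$e-p$ and $e-q$, respectively. Assume that $m=2e-p-q$ is non-negative, and
positive if $C'\neq C$. Then there is a map $\gamma\colon\PP^1\to M$ through
$f$ with
\[
\gamma\cdot\Ha=p,\qquad \gamma\cdot\Hb=q,\qquad \gamma\cdot\tau=e-1 .
\]
\end{lemma}

\begin{proof}
The two subbundles determine bundles $S_-\subset f^*S\subset S_+$ on $C'$, of
ranks $k-1$ and $k+1$, with $\deg S_-^*=p$ and $\deg(V/S_+)=q$. The $k$-planes
between $S_-$ and $S_+$ form a rational ruled surface $X=\PP(S_+/S_-)$ with a
map $g\colon X\to G$. The bundle $f^*S$ embeds $C'$ as a section of $X$ on
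which $g=f$. Its normal bundle is
$\mathcal{H}om(f^*S/S_-,\,S_+/f^*S)$, of degree $m$.

Choose $m$ distinct points of $C'$, including the node if $C'\ne C$. Since
$H^1(\OO_X)=0$, they are cut out by a member of $|C'|$. This member and $C'$
span a pencil. Each member of the pencil has degree one on the rulings, so it
is a section plus some rulings. Each member other than $C'$ meets $C'$
transversally in the $m$ points, so no ruling is repeated. The members are
therefore nodal curves of genus zero, smooth at the base points. Map them to
$G$ by $g$. If $C'\ne C$, attach the rest of $C$ at the chosen base point.
Stabilizing this family gives $\gamma$.

Stabilization contracts trees of rational curves on which the map is constant,
so it does not affect the three degrees. The attached curve is constant and
contributes nothing to them. The line bundles $(g^*S/S_-)^*$ and $S_+/g^*S$
have degree one on the rulings, so the Whitney formula gives
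\[
\gamma\cdot\Ha=c_2(g^*S^*)=\deg S_-^*=p,\qquad
\gamma\cdot\Hb=c_2(g^*Q)=\deg(V/S_+)=q .
\]
The bundle $g^*\OO_G(-1)$ has degree $-1$ on the rulings. It thus has no
cohomology on $X$, and none on the total space $\widetilde X$ of the pencil,
which is the blow-up of $X$ at the base points. Riemann--Roch on the base of
the pencil now gives
\[
\gamma\cdot\tau=\chi\bigl(\widetilde X,g^*\OO_G(-1)\bigr)
-\chi\bigl(\OO_{\PP^1}(-e)\bigr)=e-1. \qedhere
\]
\end{proof}

\noindent{\bf The formula.} For $D$ as in \eqref{coordinates}, define an affine
function on the plane by
\[
\ell(p,q)=px+qy+2dc=pa+qb+(2d-p-q)c .
\]
When $C'=C$ in Lemma \ref{pencil}, we have $\gamma\cdot D=\ell(p,q)$. Let
$\Theta_{ij}$ be the triangle $\{p\ge i,\ q\ge j,\ p+q\le2d\}$. Its vertices
are $(i,j)$, $(2d-j,j)$ and $(i,2d-i)$.

\begin{theorem}\label{main}
Let $d\in\{2,3\}$ and $2\le k\le n-2$. For every divisor class $D$ on
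$\Mb{0,0}(G(k,n),d)$, the stable base locus $\BB(D)$ is the union of the
following loci:
\begin{enumerate}
\item those $Z_{ij}$ for which $\ell$ is negative at some vertex of
$\Theta_{ij}$;
\item the boundary $\Delta$, if $x<0$ or $y<0$;
\item when $d=3$, those $Y_{ij}$ for which $ix+jy+3c<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that a locus not contained in $\BB(D)$ is not on the list.

Let $f\colon\PP^1\to G$ have degree $e\le3$ and type $(i_0,j_0)$. The bundle
$f^*S^*$ is globally generated, and $H^0(f^*S)$ is the kernel of $f$. So
$f^*S^*$ has exactly $i_0+1$ summands of positive degree. Since $e\le3$, at
most one of them has degree greater than one, and the largest is
$\OO(e-i_0)$. A globally generated bundle of rank at least two on $\PP^1$ also
has line subbundles of every degree $\le0$. Together with the dual statements,
this shows that the subbundles required in Lemma \ref{pencil} exist whenever
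\[
(p=i_0\ \text{ or }\ p\ge e)\qquad\text{and}\qquad
(q=j_0\ \text{ or }\ q\ge e).
\]

\noindent $\bullet$ Suppose $Z_{ij}\not\subset\BB(D)$. By Lemma \ref{dense},
$D$ is free at a map from $\PP^1$ of some type $(i_0,j_0)\le(i,j)$. Apply
Lemma \ref{pencil} with $(p,q)$ equal to each vertex of $\Theta_{i_0j_0}$. We
find that $\ell\ge0$ on this triangle, which contains $\Theta_{ij}$.
\smallskip

\noindent $\bullet$ Suppose $D$ is free at a point of $\Delta$. The dual tree
of the domain has at least two leaves, each of positive degree, so one of them
has degree one. Apply Lemma \ref{pencil} to it with $(p,q)=(1,0)$ and $(0,1)$.
We find that $x\geq0$ and $y\ge0$.
\smallskip

\noindent $\bullet$ Suppose $Y_{ij}\not\subset\BB(D)$. By Lemma \ref{dense},
$D$ is free at a map with an irreducible degree two component of some type
$(i_0,j_0)\le(i,j)$. Lemma \ref{pencil} with $(p,q)=(i_0,j_0)$ gives
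$i_0x+j_0y+3c\ge0$. By the previous case $x,y\ge0$, so $ix+jy+3c\ge0$.
\smallskip

For the reverse inclusion, let $f$ lie in none of the listed loci. We must show
that $D$ is free at $f$. Let $(i,j)$ be the type of $f$, and choose $\Gamma$
general. Since $f\in Z_{ij}$, we have $\ell\ge0$ on $\Theta_{ij}$. Put
\[
A_1=(d-1)\Ha-i\tau,\qquad A_2=(d-1)\Hb-j\tau,\qquad m=2d-i-j>0 .
\]
Then \eqref{coordinates} reads
\begin{equation}\label{with-tau}
(d-1)D=xA_1+yA_2+\ell(i,j)\,\tau .
\end{equation}
The case $D=\Delta$ of this identity is $m\tau=A_1+A_2+(d-1)\Delta$.
Eliminating $\tau$, we get
\begin{equation}\label{with-delta}
m(d-1)D=\ell(2d-j,j)\,A_1+\ell(i,2d-i)\,A_2+(d-1)\,\ell(i,j)\,\Delta .
\end{equation}
If $f\in\Delta$, then $x,y\ge0$ and the coefficients in \eqref{with-tau} are
non-negative. If $f\notin\Delta$, then $\Delta$ is free at $f$ and the
coefficients in \eqref{with-delta} are non-negative. So we are done if $A_1$
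and $A_2$ are free at $f$.

By Lemmas \ref{sections} and \ref{points}(1), $A_2$ is free at $f$ if $j=0$ or
$j=d-1$. It is also free if $d=3$, $j=1$ and the $v_r$ are distinct, because
three distinct points impose independent conditions on quadrics. The same holds
for $A_1$. Up to duality and renumbering, the only case left is
\[
d=3,\qquad v_1=v_2\ne v_3 .
\]

Here $j=1$, and $f\in Y_{10}\subset\Delta$ by Lemma \ref{points}(2). Hence
$x,y\ge0$ and $x+3c\ge0$. If $c\ge0$, then $D$ is free at $f$ by
\eqref{coordinates} and Lemma \ref{sections}. Otherwise rescale so that
$3c=-1$, that is,
\[
D=x\Ha+y\Hb-\tau,\qquad x\ge1,\quad y\ge0 .
\]
Now $Y_{00}$ is on the list, so $u_1\ne u_2$ by Lemma \ref{points}(2). The
tensors $u_1\otimes v_1$, $u_2\otimes v_1$ and $u_3\otimes v_3$ are therefore
independent, and $\Ha+\Hb-\tau$ is free at $f$. This settles the case $y\ge1$.
If $i=2$, then $\Ha-\tau$ is free at $f$, and so is $D$. Finally, let $i=1$ and
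$y<1$. Then $Y_{01}$ is on the list, so the $u_r$ are distinct by
Lemma \ref{points}(2), and $2\Ha-\tau$ is free at $f$. Since
$x+y-2=\ell(1,1)\ge0$, the expression
\[
D=y\,(\Ha+\Hb-\tau)+(1-y)(2\Ha-\tau)+(x+y-2)\Ha
\]
shows that $D$ is free at $f$.
\end{proof}

To list the chambers, we use the formula in the following form.

\begin{corollary}\label{recipe}
The class $D$ is effective if and only if $\ell\geq0$ on $\Theta_{ij}$ for
$i=\min(d,k)-1$ and $j=\min(d,n-k)-1$. Its stable base locus is as follows.
\begin{enumerate}
\item If $a,b\ge c\ge0$, it is empty.
\item If $a<c$ and $a\le b$, it is the union of $\Delta$ and the $Z_{d-1,j}$
with $(2d-j)a+jb<0$. The case $b<c$, $b\le a$ is dual.
\item If $a,b\ge c=-1$, it is the union of the $Z_{ij}$ with $ia+jb<2d-i-j$
and, when $d=3$, the $Y_{ij}$ with $ia+jb<3-i-j$.
\end{enumerate}
Up to a positive multiple, every class falls under one of these cases.
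\end{corollary}

\begin{proof}
For the stated $(i,j)$ we have $Z_{ij}=M$, and Example \ref{exist} gives a map
from $\PP^1$ of exactly this type. So Theorem \ref{main} gives the criterion
for $\BB(D)\ne M$. For any $(i,j)$, the values of $\ell$ at the vertices of
$\Theta_{ij}$ are $\ell(i,j)$, $\ell(i,j)+mx$ and $\ell(i,j)+my$, where
$m=2d-i-j$. The first is the least in cases (1) and (3), and the second is the
least in case (2).
\end{proof}

\begin{notation}
The tables below describe effective classes $D=a\Ha+b\Hb+c\Delta$. In the lower
part of each table, $D$ lies in the \emph{slice} $a,b\ge c=-1$, and positive
multiples are understood. Chambers are numbered as in \cite{CC}, and
Remark \ref{dictionary} translates the names of the loci. A number in brackets
denotes the mirror chamber, obtained by exchanging $a$ with $b$ and reversing
the two subscripts of each locus.
\end{notation}

Within each table, different chambers have different loci. Indeed, by
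Example \ref{exist}, every possible type occurs outside $\Delta$, the boundary
contains maps of the largest type that lie in no $Y_{ij}$, and $Y_{10}$
contains maps of type $(1,1)$ that do not lie in $Y_{00}$.

\section{Maps of degree two}\label{sec-two}

Let $d=2$ and $2\le k\le n-2$. In \cite[Theorem 3.6]{CC} the chambers are
specified by the rays that bound them. These are $\Ha$, $\Hb$, $\Delta$, $T$
and three rays that meet the slice in the points
\[
D_{deg}=(-1,3),\qquad D_{unb}=(3,-1),\qquad P=(3,3).
\]
Written with inequalities, that theorem is the following.

\begin{theorem}\label{two}
The effective cone of $\Mb{0,0}(G(k,n),2)$ is given by $a+b+2c\ge0$,
$3a+b\ge0$ and $a+3b\ge0$. It has the following $8$ chambers.
\[
\begin{array}{l|l|l}
\text{Chamber}&\text{Conditions}&\BB(D)\\ \hline
1&a,b\ge c\ge0&\emptyset\\
8&0\le\min(a,b)<c&\Delta\\
6\ [7]&a<\min(0,c)&\Delta\cup Z_{10}\\ \hline
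2&a,b\ge3&Z_{00}\\
3\ [4]&a<3\le b&Z_{10}\\
5&a,b<3&Z_{10}\cup Z_{01}
\end{array}
\]
\end{theorem}

\begin{proof}
Apply Corollary \ref{recipe}. The effective cone comes from $\Theta_{11}$. In
case (2), $Z_{10}$ appears when $a<0$. In the slice, $Z_{00}$ always appears,
$Z_{10}$ appears when $a<3$, and $Z_{01}$ appears when $b<3$.
\end{proof}

\section{Maps of degree three}\label{sec-three}

Let $d=3$ and $3\le k\le n-3$. Besides $\Ha$, $\Hb$, $\Delta$ and $T$, the rays
named in \cite[Theorem 4.8]{CC} meet the slice in the points
\begin{gather*}
D_{deg}=(-1,2),\quad D_{unb}=(2,-1),\quad R=(1,1),\quad P=(2,2),\quad
F=(5,5),\\
\mathsf S=(-1,5),\quad \mathsf U=(2,5),\quad \mathsf V=(\tfrac12,2),
\end{gather*}
and in the mirror images $\mathsf S'$, $\mathsf U'$, $\mathsf V'$ of the last
three. Figure \ref{slice} shows the chambers that meet the slice.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,every node/.style={font=\scriptsize}]
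\draw[thick] (-1,7)--(-1,2)--(2,-1)--(7,-1);
\draw (2,-1)--(2,7); \draw (5,-1)--(5,7);
\draw (-1,2)--(7,2); \draw (-1,5)--(7,5);
\draw (-1,5)--(5,-1); \draw (-1,5)--(2,-1); \draw (-1,2)--(5,-1);
\node[left] at (-1,2) {$D_{deg}$}; \node[below] at (2,-1) {$D_{unb}$};
\node[left] at (-1,5) {$\mathsf S$}; \node[below] at (5,-1) {$\mathsf S'$};
\node[above right] at (2,2) {$P$}; \node[above right] at (5,5) {$F$};
\node[above right] at (2,5) {$\mathsf U$};
\node[above right] at (5,2) {$\mathsf U'$};
\node at (6.2,6.2) {12}; \node at (3.5,6.2) {16}; \node at (6.2,3.5) {17};
\node at (3.5,3.5) {13}; \node at (0.5,6.2) {14}; \node at (6.2,0.5) {15};
\node at (1,4) {18}; \node at (4,1) {19};
\node at (0.65,2.6) {21}; \node at (2.6,0.65) {22};
\node at (-0.5,2.8) {10}; \node at (2.8,-0.5) {11};
\node at (1.45,1.45) {20}; \node at (0.2,1.7) {7};
\node at (1.7,0.2) {8}; \node at (0.7,0.7) {9};
\end{tikzpicture}
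\caption{The slice in degree three, with $a$ horizontal and $b$ vertical.}
\label{slice}
\end{figure}

\begin{theorem}\label{three}
For $3\le k\le n-3$, the effective cone of $\Mb{0,0}(G(k,n),3)$ is given by
$a+b+c\ge0$, $2a+b\ge0$ and $a+2b\ge0$. It has the following $22$ chambers.
\[
\begin{array}{l|l|l}
\text{Chamber}&\text{Conditions}&\BB(D)\\ \hline
1&a,b\ge c\ge0&\emptyset\\
2&0\le\min(a,b)<c&\Delta\\
3\ [5]&a<\min(0,c),\ 5a+b\ge0&\Delta\cup Z_{20}\\
4\ [6]&a<\min(0,c),\ 5a+b<0&\Delta\cup Z_{21}\\ \hline
12&a,b\ge5&Z_{00}\cup Y_{00}\\
16\ [17]&2\le a<5\le b&Z_{10}\cup Y_{00}\\
13&2\le a<5,\ 2\le b<5&Z_{10}\cup Z_{01}\cup Y_{00}\\
14\ [15]&a<2,\ b\ge5&Z_{20}\cup Y_{10}\\
18\ [19]&a<2,\ b<5,\ a+b\ge4&Z_{20}\cup Z_{01}\cup Y_{10}\\
21\ [22]&b\ge2,\ a+b<4,\ 2a+b\ge3&Z_{20}\cup Z_{11}\cup Y_{10}\\
10\ [11]&b\ge2,\ 2a+b<3&Z_{21}\cup Y_{10}\\
20&a,b<2,\ 2a+b\ge3,\ a+2b\ge3&
   Z_{20}\cup Z_{11}\cup Z_{02}\cup Y_{10}\cup Y_{01}\\
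7\ [8]&b<2,\ 2a+b<3\le a+2b&Z_{21}\cup Z_{02}\cup Y_{10}\cup Y_{01}\\
9&2a+b<3,\ a+2b<3&Z_{21}\cup Z_{12}\cup Y_{10}\cup Y_{01}
\end{array}
\]
\end{theorem}

\begin{proof}
Apply Corollary \ref{recipe}. The effective cone comes from $\Theta_{22}$. In
case (2), $Z_{20}$ appears when $a<0$, and $Z_{21}$ when $5a+b<0$. In the
slice, $Z_{00}$ and $Y_{00}$ always appear, and the other loci appear under the
conditions
\begin{equation}\label{walls}
\begin{aligned}
Z_{10}&:\ a<5, &\qquad Z_{20},\,Y_{10}&:\ a<2,\\
Z_{11}&:\ a+b<4, & Z_{21}&:\ 2a+b<3,
\end{aligned}
\end{equation}
and their mirror images. The seven lines involved cut the effective part of the
slice into the sixteen cells of Figure \ref{slice}. For each cell, the table
records the maximal $Z_{ij}$ and the maximal $Y_{ij}$ that appear.
\end{proof}

\begin{remark}
The table differs from the statement in the arXiv version of \cite{CC} in the
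following small ways. Items (14) and (15) are printed there with $Y_{00}$ in
place of $Y_{10}$ and $Y_{01}$, although the proof given there arrives at the
loci above. In item (13), $F'$ should be read as $\mathsf U'$. The rays
$\mathsf U$ and $\mathsf U'$, and the walls that belong to chambers $20$, $21$
and $22$, are left unassigned there.
\end{remark}

\section{Maps of degree three to Grassmannians of lines}\label{sec-lines}

Let $d=3$, $k=2$ and $n\ge5$. The rays in \cite[Theorem 5.2]{CC} are named as
in \S\ref{sec-three}, except that $D_{unb}$ is now the point $(5,-1)$.

\begin{theorem}\label{lines}
For $n\ge5$, the effective cone of $\Mb{0,0}(G(2,n),3)$ is given by
$a+2b+3c\ge0$, $2a+b\ge0$ and $a+5b\ge0$. It has the following $15$ chambers.
\[
\begin{array}{l|l|l}
\text{Chamber}&\text{Conditions}&\BB(D)\\ \hline
1&a,b\ge c\ge0&\emptyset\\
2&0\le\min(a,b)<c&\Delta\\
3&a<\min(0,c),\ 5a+b\ge0&\Delta\cup Z_{10}\\
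4&a<\min(0,c),\ 5a+b<0&\Delta\cup Z_{11}\\
7&b<\min(0,c)&\Delta\cup Z_{02}\\ \hline
15&a,b\ge5&Z_{00}\cup Y_{00}\\
13\ [14]&2\le a<5\le b&Z_{10}\cup Y_{00}\\
10&2\le a<5,\ 2\le b<5&Z_{10}\cup Z_{01}\cup Y_{00}\\
12&a<2,\ b\ge5&Z_{10}\cup Y_{10}\\
8&b<2,\ a\ge5&Z_{02}\cup Y_{01}\\
11&a<2,\ b<5,\ a+b\ge4&Z_{10}\cup Z_{01}\cup Y_{10}\\
9&b<2,\ a<5,\ a+b\ge4&Z_{02}\cup Z_{10}\cup Y_{01}\\
5&b\ge2,\ a+b<4&Z_{11}\cup Y_{10}\\
6&b<2,\ a+b<4&Z_{11}\cup Z_{02}\cup Y_{10}\cup Y_{01}
\end{array}
\]
\end{theorem}

\begin{proof}
Apply Corollary \ref{recipe}. The effective cone comes from $\Theta_{12}$. The
conditions for the loci to appear are those in the proof of
Theorem \ref{three}, in particular \eqref{walls}. Since $k=2$, we have
$Z_{2j}=Z_{1j}$, and Lemma \ref{points}(1) gives $Y_{10}\subset Z_{11}$.
Chambers $6$, $8$, $9$ and $11$ of Theorem \ref{three} have $Z_{12}=M$ in their
loci, so they are no longer effective. Chambers $10$ and $21$ merge into the
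present chamber $5$. Chambers $7$, $20$ and $22$ merge into the present
chamber $6$. The other thirteen chambers are only renumbered.
\end{proof}

\begin{remark}
This agrees with \cite[Theorem 5.2]{CC}, once $\mathsf U'$ is read as
$\mathsf U$ in item (12) there, and it also assigns the rays $\mathsf U$ and
$\mathsf U'$. The case $k=n-2\geq3$ is dual. Theorem \ref{main} covers cubics
in $G(2,4)$ as well, where $Z_{11}=M$.
\end{remark}

\end{document}
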